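\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PR}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title{Degenerations of complex tori and their boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

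\section{Introduction}

This note connects two lines of work. Mumford \cite{Mu} constructed degenerating abelian varieties from periodic polyhedral decompositions (see \cite{Na,EGS} for the analytic version). Hulek and Spandaw \cite{HS} asked, in the opposite direction, how much of a given degenerate fibre is fixed by the limit of the periods. They treated $(1,p)$-polarized abelian surfaces with level structure, with a smooth K\"ahler total space and a normal crossing fibre without triple points. Their theorem \cite[theorem 26]{HS} recovers the fibre from a boundary point of the moduli space of \cite{HKW}, up to a $p$-torsion ambiguity which they expected to be removable \cite[remark 28]{HS}.

More is now known for projective families. Koll\'ar \cite{Ko} proved that the identity component of the N\'eron model acts on every projective minimal model, and that in the case of semi-abelian reduction the fibres are semiabelic in the sense of Alexeev \cite{Al}. Kim \cite{Ki} classified the fibres of projective minimal models whose abelian part has codimension at most 1, and proved that these models are unique.

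We answer the question in every dimension and every corank. We consider minimal degenerations of complex tori with unipotent monodromy and non-multiple central fibre. There is no polarization, level structure, K\"ahler hypothesis or normal crossing hypothesis, and the total space may have canonical singularities. We show that these degenerations are classified by their periods and a periodic complex $\Sigma$ of lattice polytopes (theorem \ref{S}). The complex is in general a bent, piecewise linear graph. It lies in an affine space of its own dimension, which is the case of Mumford's construction, exactly when the components of the central fibre are bimeromorphic to K\"ahler manifolds.

Our main result (theorem \ref{T}) then lists all fibres which belong to a given boundary point. Each is determined by the boundary point and $\Sigma$. Suppose that the total space is smooth and the components are bimeromorphic to K\"ahler manifolds. Then, conversely, the fibre determines the boundary point and $\Sigma$, and in corank 1 there is only one $\Sigma$. The expectation of \cite{HS} is a special case; for projective families this case can also be extracted from \cite{Ki} and Mumford's construction. Examples show that uniqueness fails in corank 2, and fails in corank 1 if the condition on the components is dropped.

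In section \ref{s2} we construct a group action on the degeneration. The cup product argument used there is a logarithmic form of the proof that a smooth limit of complex tori is a torus (Andreotti--Stoll and Catanese, see \cite{Ca}). Section \ref{s3} extends Mumford's construction to bent complexes. The idea of asking a complex to project bijectively to a real quotient space comes from Ishida's classification of compact manifolds with maximal torus actions \cite{Is}. In section \ref{s4} we prove that there are no other degenerations, and in section \ref{s5} we compare central fibres with boundary points.

\section{Preliminaries on degenerations}\label{s2}

In this section we show that the translations of the smooth fibres extend to a minimal degeneration, and we determine their stabilizers.

\subsection{Minimal degenerations}

Let $\Delta$ be a disk with coordinate $t$, which we shrink whenever convenient. A star denotes the part of a family over $\Delta^*=\Delta\setminus\{0\}$. We write $e(x)=\exp(2\pi ix)$, $t=e(\tau)$ and $y=\im\tau$.

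\begin{dfn}
A {\em degeneration} is a proper surjective holomorphic map $f:X\to\Delta$ from a connected normal complex space, such that $X^*\to\Delta^*$ is smooth and its fibres are complex tori of dimension $g$. It is {\em minimal} if $X$ has canonical singularities and a positive multiple of $K_X$ is trivial. It is {\em admissible} if moreover the monodromy $T$ on $\Lambda=H_1(X_t,\Z)$ is unipotent and the multiplicities of the components of $X_0$ have no common factor.
\end{dfn}

If $X$ is smooth, $K_X$ is trivial and $X_0$ is reduced with local normal crossings, then $f$ is admissible. By \cite[proposition 1]{HS} this covers the degenerations of that paper.

Let $\mu:Y\to X$ be the canonical resolution of $X$, followed by the canonical principalization of the ideal $(t)$ \cite{BM}. Then $Y$ is smooth, $Y^*=X^*$, and $D=(Y_0)_\red$ has simple normal crossings. The map $\mu$ is a finite sequence of blow ups whose centres are invariant under all automorphisms of $X$ over $\Delta$. We put
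\[
\cE=\Omega^1_{Y/\Delta}(\log D)=\Omega^1_Y(\log D)\big/\cO_Y\,\tfrac{dt}{t}.
\]
We use three standard facts.

\begin{itemize}
\item[(A)] For a suitable base change $\Delta'\to\Delta$, $t=t'^d$, there is a proper family $Y'\to\Delta'$ with smooth total space and reduced normal crossing fibre, and a proper surjection $\nu:Y'\to Y$ which is the base change over $\Delta^*$ \cite[chapter II]{KKMS}. The construction is toroidal, so $\nu^*\cE=\Omega^1_{Y'/\Delta'}(\log Y_0')$.
\item[(B)] The $q$-th hyperdirect image $\cH^q$ of $\Omega^\bullet_{Y'/\Delta'}(\log Y'_0)$ is locally free, and is Deligne's canonical extension of the $q$-th cohomology of the smooth fibres \cite[\S2]{St}, \cite{IKN}.
\item[(C)] $(T^d-1)^2=0$ on $\Lambda$. This is the monodromy theorem in degree 1.
\end{itemize}

Facts (B) and (C) rest on properness and the local computation of nearby cycles, and need no K\"ahler hypothesis. We shall not use the degeneration of any Hodge spectral sequence.

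\subsection{Logarithmic forms}

Put $V=\C^g$ and $N=T-1$.

\begin{pro}\label{forms}
Let $f$ be a minimal degeneration with unipotent monodromy.

{\rm(i)} We have $N^2=0$. All components of $X_0$ have the same multiplicity, the pair $(X,(X_0)_\red)$ is log canonical, and $K_X+(X_0)_\red$ is trivial.

{\rm(ii)} If $f$ is admissible, then $X_0$ is reduced and $\cE$ has a global frame $\omega=(\omega_1,\dots,\omega_g)$. Its periods are
\begin{equation}\label{per}
\int_\lambda\omega=P_t(\lambda+\tau N\lambda),\qquad\lambda\in\Lambda,
\end{equation}
where $P_t:\Lambda_\C\to V$ is linear and holomorphic in $t\in\Delta$. The dual vector fields integrate to compatible actions of $V$ on $X$ and $Y$ over $\Delta$.
\end{pro}

\begin{proof}
Since $T$ is unipotent, (C) gives $N^2=0$. Let $\cF$ be the direct image of $\nu^*\cE$ on $\Delta'$. It is torsion free, hence free of rank $g$. Its sections are closed relative forms, because holomorphic forms on a torus are closed. We claim that $\cF\to\cH^1$ is the inclusion of a subbundle. This is clear for $t'\ne0$. Suppose that the class of a section $\alpha$ is divisible by $t'$. Then $\alpha|_{Y_0'}$ has class zero in the hypercohomology of $\Omega^\bullet_{Y'/\Delta'}(\log Y'_0)\otimes\cO_{Y'_0}$. This means that $\alpha|_{Y'_0}=dh$ with $h\in H^0(\cO_{Y'_0})=\C$. Hence $\alpha$ is divisible by $t'$, which proves the claim.

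By (B), the sections of $\cH^1$ are the classes $\lambda\mapsto p_{t'}(\lambda+\tau N\lambda)$ with $p:\Delta'\to\Lambda_\C^\vee$ holomorphic. Thus $\cF$ defines a holomorphic map from $\Delta'$ to the Grassmannian of $g$-planes in $\Lambda_\C^\vee$. For $t'\neq0$ its value depends only on $t$, so the map descends to $\Delta$. Choosing a frame over $\Delta$ we obtain relative forms $\omega_1,\dots,\omega_g$ on $X^*$ which satisfy (\ref{per}) and pull back to a basis of $\cF$. Since $\nu$ is proper and surjective, they are locally bounded as sections of $\cE$, and so extend over $Y$.

For a torus $H^g=\bigwedge^gH^1$. The monodromy being unipotent, this gives $\cH^g=\bigwedge^g\cH^1$. Therefore the class of $\omega_1\wedge\dots\wedge\omega_g$ is not divisible by $t'$, and this form does not vanish identically on $Y'_0$. It follows that
\[
\Omega=\omega_1\wedge\dots\wedge\omega_g\wedge\tfrac{dt}{t}
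\]
has at most simple poles along $D$, and does have a pole along some component.

Let $\eta$ be a generator of $lK_X$ with $l>0$. The meromorphic function $\Omega^l/\eta$ is a unit on $X^*$, hence a function of $t$. So on $X$ we have $\operatorname{div}\Omega=-cX_0$ with $c\in\Q$. As $X$ is canonical, $\eta$ is holomorphic on $Y$. If $c\le0$, then $\Omega$ would be holomorphic on $Y$ too. Hence $c>0$. If a component of $X_0$ has multiplicity $m$, then $cm$ is the order of a pole of $\Omega$, so $cm=1$. Thus the multiplicities agree and $\operatorname{div}\Omega=-(X_0)_\red$. Since the poles on $Y$ are simple, the pair is log canonical. This proves (i).

Let $f$ be admissible. Then all multiplicities are 1, and the Cartier divisor $X_0$ on the normal space $X$ is reduced. Outside a subset of codimension 2 in $X$, the map $f$ is smooth, $\mu$ is an isomorphism, and by the formula for $\operatorname{div}\Omega$ the $\omega_i$ are a frame of $\Omega^1_{X/\Delta}$. The dual vector fields $\partial_i$ therefore extend to $X$ by normality. They commute and are tangent to the compact fibres, so they integrate to an action of $V$ \cite{Ka}. This action lifts through the blow ups to $Y$ and preserves $D$. Hence the $\partial_i$ are sections of $\cE^\vee$ on all of $Y$. The identity $\omega_i(\partial_j)=\delta_{ij}$ now shows that the $\omega_i$ are a frame everywhere.
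\end{proof}

\subsection{Stabilizers}

Let $f$ be admissible and put $L=\ker N\subset\Lambda$. We let $\xi\in L_\C$ act on $X_t$ as $P_t\xi$ does. By (\ref{per}) this defines holomorphic actions of the algebraic torus $\T=L_\C/L$ on $X$ and $Y$. Its compact subgroup $K=L_\R/L$ acts freely on $X^*$. For $x\in X_0$ let $V_x\subset V$ be the space of vector fields which vanish at $x$.

\begin{lem}\label{stab}
There is a primitive sublattice $L_x\subset L$ such that $P_0(L_{x,\C})=V_x$ and $P_0$ is injective on $L_\R+iL_{x,\R}$.
\end{lem}

\begin{proof}
For each of the blow ups in $\mu$, the fibre over a fixed point of $V_x$ lies in a projective space on which $V_x$ acts linearly. Borel's fixed point theorem, applied to the Zariski closure of the image of $V_x$, gives a fixed point in this fibre. So some $x'\in\mu^{-1}(x)$ is fixed by $V_x$, and $V_x$ is exactly the space of vector fields in $V$ which vanish at $x'$.

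Choose coordinates at $x'$ with $t=z_0^{m_0}\cdots z_k^{m_k}$. The frame $\omega$ identifies the fibre of $\cE^\vee$ at $x'$ with $V$. Under this identification $V_x$ consists of the values of the logarithmic vector fields
\[
\theta_a=2\pi i\sum_{j=0}^ka_jz_j\frac{\partial}{\partial z_j},\qquad\sum_j a_jm_j=0 .
\]
In particular $\dim V_x=k$. For integral $a$, the flow of $\theta_a$ through a point $z\notin D$ near $x'$ is a loop in a smooth fibre. Let $\lambda_a$ be its class. Moving $z_0$ once around the origin shows that $T^{m_0}\lambda_a=\lambda_a$. Hence $\lambda_a$ lies in $L$ and is independent of $z$. The period $P_t\lambda_a$ is the mean value of the holomorphic function $\omega(\theta_a)$ over the loop. Letting $z$ tend to $x'$ we find
\[
P_0\lambda_a=\omega(\theta_a)(x').
\]
Let $L_x$ be the saturation of the lattice formed by the $\lambda_a$. It has rank $k$, and $P_0$ maps $L_{x,\C}$ isomorphically onto $V_x$.

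By Cartan's linearization lemma, the stabilizer of $x'$ in $K$ acts faithfully on the tangent space of $Y$. It acts trivially on the $V$-orbit of $x'$, which is locally $\{z_0=\dots=z_k=0\}$. On the normal space it acts by $k+1$ characters, which satisfy a non-trivial relation because $t$ is invariant. So its dimension is at most $k$, and its Lie algebra is $L_{x,\R}$.

Finally let $P_0(\alpha+i\xi)=0$ with $\alpha\in L_\R$ and $\xi\in L_{x,\R}$. Then $P_0\alpha\in V_x$, so $\alpha\in L_{x,\R}$ by the previous paragraph. As $P_0$ is injective on $L_{x,\C}$, we get $\alpha+i\xi=0$.
\end{proof}

\section{The degeneration associated to a tiling}\label{s3}

Here we start from linear algebra and construct degenerations. For flat tilings the result is Mumford's construction.

\subsection{Periods and tilings}

Let $\Lambda$ be a lattice of rank $2g$, let $N$ be an endomorphism of rank $r$ with $N^2=0$, and let $P_t:\Lambda_\C\to V$ be linear and holomorphic in $t\in\Delta$. Put
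\[
L=\ker N,\qquad\Gamma=\Lambda/L,\qquad W=L\cap(N\Lambda)_\R,\qquad E=V/P_0(L_\R),
\]
and define a real linear map
\[
\rho:L_\R\to E,\qquad\xi\mapsto iP_0\xi .
\]

\begin{dfn}
We call $(\Lambda,N,P)$ a {\em period datum} if
\begin{itemize}
\item[(P1)] $P_0$ is injective on $L_\R$, so that $\dim_\R E=r$, and
\item[(P2)] $\rho N:\Gamma_\R\to E$ is an isomorphism.
\end{itemize}
An isomorphism of period data is an isomorphism of lattices which respects $N$ and the subspaces $\ker P_t$.
\end{dfn}

\begin{dfn}
A {\em cell} is a non-empty compact convex polytope $\sigma\subset L_\R$ with vertices in $L$ on which $\rho$ is injective. A {\em tiling} is a polyhedral complex $\Sigma$ of cells, invariant under translation by $N\Lambda$ and finite modulo $N\Lambda$, whose support $|\Sigma|$ is mapped bijectively onto $E$ by $\rho$. It is {\em flat} if $|\Sigma|$ is a translate of $W_\R$. It is {\em unimodular} if all its cells are unimodular simplices.
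\end{dfn}

Every period datum has a flat unimodular tiling: identify $W$ with $\Z^r$ and cut $\R^r$ along the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$.

\subsection{The chart of a cell}\label{charts}

In this subsection only (P1) is assumed. It implies that the groups $\cG_t=V/P_t(L)$ form a smooth family $\cG\to\Delta$. We write them multiplicatively, denote the class of $z\in V$ by $[z]$, and put $G=\cG_0$. The class of $\xi$ in $\T=L_\C/L$ is written $e(\xi)$; it acts on $\cG_t$ as multiplication by $[P_t\xi]$. For $a=e(c)\in\C^*$ and $v\in L$ we put $a^v=e(cv)$. In particular $t^v$ can be regarded as a section of $\cG^*$. The group $\Gamma$ acts on $\cG^*$ by
\[
\gamma\cdot w=t^{N\gamma}\,[P_t\gamma]\,w .
\]
The unit section gives a splitting $\pi_1(\cG^*)=L\oplus\Z$.

Let $\sigma$ be a cell, $L_\sigma\subset L$ the lattice of vectors parallel to $\sigma$, and $\T_\sigma\subset\T$ the corresponding subtorus. For small $t$ the map $P_t$ is injective on $L_\R+iL_{\sigma,\R}$. Hence $\cG\to\cG/\T_\sigma$ is a principal bundle over a complex manifold. Choose a vertex $v$ of $\sigma$. Let $Z$ be the part over $\Delta$ of the affine toric variety whose monomials are
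\[
t^l\chi^m,\qquad(m,l)\in L_\sigma^\vee\oplus\Z,\qquad l+\langle m,\cdot\rangle\ge0\ \text{ on }\sigma-v .
\]
Then $Z^*=\T_\sigma\times\Delta^*$, and $Z_0$ contains a unique fixed point $o$ of $\T_\sigma$. We form the associated bundle
\[
U_\sigma=(\cG\times_\Delta Z)/\T_\sigma,
\]
and identify $U_\sigma^*$ with $\cG^*$ by $(w,(a,t))\mapsto t^v a w$. As an extension of $\cG^*$, the space $U_\sigma$ does not depend on $v$. Elementary toric geometry gives the following.

\begin{itemize}
\item[(U1)] $U_\sigma$ is normal and Hausdorff. Its central fibre is reduced and consists of $G$-orbits $O_\varphi=G/\T_\varphi$, one for each non-empty face $\varphi$ of $\sigma$. All of them have $O_\sigma$ in their closure. Each $U_\varphi$ is open in $U_\sigma$.
\item[(U2)] For a vertex $v$, a small loop around the divisor $O_v$ has class $(v,1)$ in $\pi_1(\cG^*)$.
\item[(U3)] For $v\in L$ and a section $b$ of $\cG$, multiplication by $t^vb(t)$ extends to an isomorphism $U_\sigma\to U_{\sigma+v}$. In particular $\gamma\in\Gamma$ maps $U_\sigma$ to $U_{\sigma+N\gamma}$.
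\end{itemize}

Identify $E$ with a real complement of $P_0(L_\R)$ in $V$. Projection along $P_t(L_\R)$ defines a map $\Log:\cG\to E$ such that $(\Log,t):\cG\to E\times\Delta$ is proper. For $\alpha,\xi\in L_\R$ and $\gamma\in\Gamma$ we have, as $t\to0$,
\begin{align}
\Log(e(\alpha+i\xi)w)-\Log w&=\rho(\xi)+O(|t|\,|\xi|),\label{l1}\\
\Log(\gamma\cdot w)-\Log w&=y\,\rho(N\gamma)+O(|\gamma|).\label{l2}
\end{align}

\begin{lem}\label{cpt}
Let $w_n\in\cG^*$ lie over $t_n$, where $t_n\to0$, and put $y_n=-\frac1{2\pi}\log|t_n|$. The sequence $w_n$ is relatively compact in $U_\sigma$ if and only if the distance from $\Log w_n$ to $y_n\rho(\sigma)$ is bounded.
\end{lem}

\begin{proof}
The distance from a point to a non-empty polytope $\Pi$ is at most a constant times the largest violation of a fixed system of inequalities defining $\Pi$. By scaling, the same constant works for all $y\Pi$.

By (U3) and (\ref{l1}) we may take $v=0$. The sequence is relatively compact if and only if $w_n=e(\alpha_n+i\xi_n)w'_n$, where $w'_n$ is relatively compact in $\cG$ and $(e(\alpha_n+i\xi_n),t_n)$ is relatively compact in $Z$. The first condition says that $\Log w'_n$ is bounded. The monomial $t^l\chi^m$ has absolute value $\exp(-2\pi(ly_n+\langle m,\xi_n\rangle))$ at the point of $Z$ in question. So the second condition says that $\xi_n$ stays at bounded distance from $y_n\sigma$. In that case $\xi_n=O(y_n)$, and the error term in (\ref{l1}) tends to zero. This proves necessity. For sufficiency take $\alpha_n=0$ and choose $\xi_n\in y_n\sigma$ with $\Log w_n-\rho(\xi_n)$ bounded.
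\end{proof}

\subsection{Gluing}

Let $\Sigma$ be a tiling for a period datum. We glue $U_\sigma$ and $U_{\sigma'}$ along $U_{\sigma\cap\sigma'}$, where $U_\emptyset=\cG^*$, and call the result $\tilde X_\Sigma$.

\begin{pro}\label{constr}
The quotient $X_\Sigma=\tilde X_\Sigma/\Gamma$ is an admissible degeneration with periods {\rm(\ref{per})}. It has reduced central fibre and trivial canonical bundle. It is smooth if and only if $\Sigma$ is unimodular, and then the central fibre has local normal crossings.
\end{pro}

\begin{proof}
By (\ref{l2}) and (P2), the quotient $\cG^*/\Gamma$ is a family of compact complex tori over a small punctured disk. Its monodromy is $1+N$. The group $\Gamma$ acts freely on the set of cells, hence on the central fibre.

We show that $\tilde X_\Sigma$ is Hausdorff and that the action is properly discontinuous. Since $\cG^*$ is dense, it suffices to prove the following. If $w_n\in\cG^*$ tends to a point $u$ of the central fibre of $U_\sigma$, and $\gamma_nw_n$ tends to $u'\in U_{\sigma'}$, then $\gamma_n$ is bounded and $\gamma_nu=u'$ along a subsequence. By lemma \ref{cpt}, both $\Log w_n$ and $\Log(\gamma_nw_n)$ are $O(y_n)$. So $\gamma_n$ is bounded by (\ref{l2}) and (P2). After passing to a subsequence and translating we may assume $\gamma_n=0$. Then $\Log w_n$ is at bounded distance from both $y_n\rho(\sigma)$ and $y_n\rho(\sigma')$. Hence
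\[
\rho(\sigma)\cap\rho(\sigma')=\rho(\sigma\cap\sigma')
\]
is not empty. By the remark opening the proof of lemma \ref{cpt}, $\Log w_n$ is at bounded distance from $y_n\rho(\sigma\cap\sigma')$. So a subsequence converges in $U_{\sigma\cap\sigma'}$, and $u=u'$.

For properness take a sequence in $X_\Sigma^*$ with $t_n\to0$. By (\ref{l2}) it has a lift $w_n$ with $y_n^{-1}\Log w_n$ bounded. A bounded subset of $E$ is covered by finitely many $\rho(\sigma)$. So a subsequence converges by lemma \ref{cpt}.

In each chart the central fibre is the reduced toric boundary. If $z_i$ are coordinates on $V$, the divisor of $dz_1\wedge\dots\wedge dz_g\wedge dt/t$ is minus this fibre. So the canonical bundle is trivial. The singularities are Gorenstein and toric, hence canonical. The last assertion is the toric smoothness criterion.
\end{proof}

A compact irreducible complex space is in Fujiki's {\em class} $\cC$ if it is bimeromorphic to a compact K\"ahler manifold. This class contains the algebraic spaces and is closed under passing to irreducible subspaces. Manifolds in $\cC$ have even first Betti number \cite{Fu}.

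\begin{pro}\label{flat}
The tiling $\Sigma$ is flat if and only if all components of the central fibre of $X_\Sigma$ are in class $\cC$.
\end{pro}

\begin{proof}
Let $D_\varphi$ be the closure of $O_\varphi$ in $\tilde X_\Sigma$. These sets form a locally finite family which is permuted freely by $\Gamma$, and $\Gamma$ acts cocompactly on the central fibre. So each $D_\varphi$ is compact. It maps bimeromorphically onto its image in $X_\Sigma$.

Suppose that $\Sigma$ is flat, and let $\T_W=W_\C/W$. For a vertex $v$, the space $D_v$ is a bundle of toric varieties associated to the principal bundle $G\to G/\T_W$, whose base is a compact torus. It is bimeromorphic to the associated $\PR^r$-bundle, which is K\"ahler.

Suppose that $\Sigma$ is not flat. Then there are $r$-dimensional cells $\sigma,\sigma'$ with a common facet $\varphi$ and $L_\sigma\ne L_{\sigma'}$. The space $D_\varphi=O_\varphi\cup O_\sigma\cup O_{\sigma'}$ is a compact manifold with fundamental group $L/(L_\sigma+L_{\sigma'})$. Its first Betti number is $(2g-r)-(r+1)$, which is odd. So a component containing its image is not in $\cC$.
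\end{proof}

\section{The structure of admissible degenerations}\label{s4}

In this section $f:X\to\Delta$ is admissible and $(\Lambda,N,P)$ is as in proposition \ref{forms}. Condition (P1) holds by lemma \ref{stab}, so \S\ref{charts} applies. The family of groups $\cG$ acts on $X$. Condition (P2) is not yet known.

\subsection{Local structure}

A {\em chart} of $X$ is a $\cG$-equivariant local isomorphism $\Phi:U_\sigma\to X$ over some smaller disk. It is a chart {\em at} $x$ if $x\in\Phi(O_\sigma)$. The proof of the next lemma adapts the description of torus embeddings over a discrete valuation ring \cite[chapter IV, \S3]{KKMS}.

\begin{lem}\label{local}
There is a chart at every point $x\in X_0$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $L_x$. Put $K'=L_{x,\R}/L_x$ and $\T'=L_{x,\C}/L_x$; these groups fix $x$. Choose a complement $V'$ of $V_x$ in $V$, with basis $\partial_1,\dots,\partial_{g-k}$. Choose germs $h_j$ vanishing at $x$ with $(\partial_ih_j)(x)=\delta_{ij}$. By averaging we can make them $K'$-invariant. Let $S$ be the germ which they define. By the implicit function theorem, the action map $V'\times S\to X$ is a local isomorphism at $(0,x)$. Hence $S$ is normal of dimension $k+1$ and $S_0$ is reduced. Moreover $V_x$ spans the tangent space of $S_0$ at a general point of each component, since $V$ does so for $X_0$.

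Let $R=\cO_{S,x}$, and let $R_m$ be its eigenspace for the character $m\in L_x^\vee$ of $K'$. An element of $R_0$ is constant on $S_0$. If it vanishes at $x$, it is therefore divisible by $t$. So every non-zero element of $R_0$ is a unit times a power of $t$.

We claim that $R_m\ne0$ for every $m$. Choose non-zero eigenfunctions which generate the maximal ideal of $R$. They embed a representative of $S$ equivariantly as a closed subspace of a polydisk. Their weights generate $L_x^\vee$ as a group, because $K'$ acts freely on $S^*$. If they did not generate it as a monoid, they would all be non-negative on some non-zero $\lambda\in L_x$. For $z\in S^*$ the map $a\mapsto a^\lambda z$, defined by the linear action, would then send the closed unit disk holomorphically into the polydisk. It sends the unit circle into $S_{t(z)}$, hence the whole disk. Its value at $a=0$ is a point of $S^*$ fixed by a circle in $K'$. This contradiction proves the claim, as $R$ is a domain.

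The product of non-zero elements of $R_m$ and $R_{-m}$ is a unit times a power of $t$. So non-zero eigenfunctions have no zeros outside $S_0$, and two of the same weight differ by a unit times a power of $t$. Choose non-zero eigenfunctions whose weights are a basis of $L_x^\vee$, and let $\chi^m$ be the Laurent monomial of weight $m$ in them. For the $j$-th component of $S_0$ define $v_j\in L_x$ by requiring that $\chi^m$ have order $\langle m,v_j\rangle$ along it. Let $\sigma$ be the convex hull of the $v_j$. It is a cell by lemma \ref{stab}. After multiplying the chosen eigenfunctions by integral powers of $t$, we may assume that $0$ is a vertex. By normality,
\[
t^l\chi^m\in R\iff l+\langle m,\cdot\rangle\ge0\ \text{ on }\sigma .
\]
A unit of $R$ cannot have non-zero weight, so $\dim\sigma=k$ and $L_\sigma=L_x$. We obtain a $K'$-equivariant map of germs $(S,x)\to(Z,o)$ over $\Delta$, with $Z$ as in \S\ref{charts}. It is an embedding, since the maximal ideal of $R$ is generated by monomials. Both germs are reduced and irreducible of dimension $k+1$, so it is an isomorphism.

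Let $\iota:B\to X$ represent the inverse, where $B\subset Z$ is defined by small upper bounds on the absolute values of generating monomials. For $z\in Z$ the set $\{a\in\T':az\in B\}$ is the product of $K'$ and a convex set, hence connected. If $t(z)$ is small it is not empty, because the fibres of $Z^*$ are orbits and $o$ is in the closure of every orbit in $Z_0$. On this set $a\mapsto a^{-1}\iota(az)$ is holomorphic and $K'$-invariant, hence constant. So $\iota$ extends to a $\T'$-equivariant map $Z\to X$ over a smaller disk. Define
\[
\Phi:U_\sigma\to X,\qquad(w,z)\mapsto w\cdot\iota(z).
\]
This is a local isomorphism at $(1,o)$, because $V'\times Z\to U_\sigma$ and $V'\times S\to X$ are local isomorphisms at the corresponding points. By equivariance it is a local isomorphism everywhere over a smaller disk.
\end{proof}

\subsection{Global structure}

\begin{thm}\label{S}
Let $f:X\to\Delta$ be an admissible degeneration. Then $(\Lambda,N,P)$ is a period datum, and there is a tiling $\Sigma$ such that $X\cong X_\Sigma$ over a neighbourhood of $0$. The pair formed by the period datum and $\Sigma$ is unique up to isomorphism and translation of $\Sigma$ by $L$.
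\end{thm}

\begin{proof}
Fix one chart, and let $\pi:\cG^*\to X^*$ be its restriction. By (\ref{per}) this is a Galois covering with group $\Gamma$. Let $\Sigma$ be the set of all cells $\sigma$ for which $\pi$ extends to a chart $\Phi_\sigma:U_\sigma\to X$. It is closed under taking faces and under translation by $N\Lambda$.

\smallskip
{\em Step 1. The sets $\Phi_\sigma(O_\sigma)$, $\sigma\in\Sigma$, cover $X_0$.}
Their union is open and non-empty, and $X_0$ is connected. Let $x$ lie in its closure, and let $\Phi:U_\sigma\to X$ be any chart at $x$. The open orbits are dense, so $\Phi(O_v)=\Phi_{v'}(O_{v'})$ for a vertex $v$ of $\sigma$ and a vertex $v'$ of $\Sigma$. The section $t^v$ extends to $U_v$, and its image under $\Phi$ lifts through the local isomorphism $\Phi_{v'}$. Hence $\Phi(t^v)=\pi(t^{v'}b(t))$ for a section $b$ of $\cG$. By equivariance $\Phi(w)=\pi(t^{v'-v}b(t)w)$ on $\cG^*$. By (U3) the cell $\sigma+v'-v$ belongs to $\Sigma$ and gives a chart at $x$.

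\smallskip
{\em Step 2. Let $\sigma,\sigma'\in\Sigma$, and suppose that $u\in O_\sigma$ and $u'\in O_{\sigma'}$ have the same image in $X$. Then $\sigma'=\sigma+N\gamma$ and $u'=\gamma u$ for some $\gamma\in\Gamma$. If a sequence in $\cG^*$ converges to both $u$ and $u'$, then $\gamma=0$.}
Let $B$ be a small connected neighbourhood of the image. As $X$ is normal, $B^*$ is connected. The local inverses of the two charts restrict to two sections of the covering $\pi$ over $B^*$. These differ by an element $\gamma$, which is zero if there is a sequence as stated. So $\gamma$ extends to an isomorphism from a neighbourhood of $u$ to a neighbourhood of $u'$, taking $u$ to $u'$. By (U1), the branches of the central fibre at $u$ correspond to all the vertices of $\sigma$, and likewise at $u'$. On $\pi_1(\cG^*)$ the element $\gamma$ sends $(v,1)$ to $(v+N\gamma,1)$. Now (U2) gives $\sigma'=\sigma+N\gamma$.

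It follows that $\Phi_\sigma$ is injective on $O_\sigma$, and that $\Sigma/N\Lambda$ is the set of $G$-orbits in $X_0$. This set is finite, since finitely many charts cover $X_0$. In particular all $\Phi_\sigma$ are defined over one disk.

\smallskip
{\em Step 3. Let $\sigma,\sigma'\in\Sigma$ and let $\xi$ be in the relative interior of $\sigma$. If $\rho(\xi)\in\rho(\sigma')$, then $\sigma$ is a face of $\sigma'$.}
Let $y_n\to\infty$ and $t_n=e(iy_n)$, and put $w_n=[P_{t_n}(iy_n\xi)]\in\cG_{t_n}$. In $U_\sigma$ this is the point $(1,z_n)$ with $z_n=(e(iy_n(\xi-v)),t_n)$. Every non-constant monomial of $Z$ tends to zero on $z_n$. So $w_n$ tends to $(1,o)\in O_\sigma$. By (\ref{l1}) and lemma \ref{cpt}, a subsequence also converges in $U_{\sigma'}$, to a point of $O_\varphi$ for some face $\varphi$ of $\sigma'$. The two limits have the same image in the Hausdorff space $X$. Step 2 gives $\sigma=\varphi$.

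Consequently $\rho$ is injective on $|\Sigma|$. The intersection of two cells of $\Sigma$ is convex and is a union of common faces, so it is empty or a common face. Thus $\Sigma$ is a polyhedral complex.

\smallskip
{\em Step 4. Condition {\rm(P2)} holds.}
Take $\sigma\in\Sigma$ of maximal dimension and put $O=\Phi_\sigma(O_\sigma)$. For dimension reasons the preimage of $O$ in any $U_{\sigma'}$ is empty or $O_{\sigma'}$. So $O$ is closed in $X_0$, and $O_\sigma\to O$ is a bijective local homeomorphism. Hence $O_\sigma=G/\T_\sigma$ is compact. It maps onto $E/\rho(L_{\sigma,\R})$, so $\rho(\sigma)$ has non-empty interior in $E$. By step 3 this interior does not meet $\rho(\sigma)+\rho(N\gamma)$ for $\gamma\ne0$. Therefore $\rho N$ embeds $\Gamma\cong\Z^r$ as a discrete subgroup of $E\cong\R^r$.

\smallskip
{\em Step 5. The map $\rho:|\Sigma|\to E$ is onto.}
Given $\beta\in E$, choose $w_n\in\cG^*$ with $t_n\to0$ and $\Log w_n=y_n\beta$. As $f$ is proper, we may assume that $\pi(w_n)$ converges. By step 1 there are $\gamma_n\in\Gamma$ such that $\gamma_nw_n$ converges in some $U_\sigma$ with $\sigma\in\Sigma$. By lemma \ref{cpt}, (\ref{l2}) and (P2), the sequence $\gamma_n$ is bounded, and we may assume that it is a constant $\gamma$. Then $w_n$ converges in $U_{\sigma-N\gamma}$, and lemma \ref{cpt} gives $\beta\in\rho(\sigma-N\gamma)$.

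\smallskip
We have shown that $\Sigma$ is a tiling. The $\Phi_\sigma$ glue to a local isomorphism $X_\Sigma\to X$, which is bijective by steps 1 and 2.

It remains to prove uniqueness. An isomorphism $X_{\Sigma_1}\to X_{\Sigma_2}$ over $\Delta$ is affine on the smooth fibres, so it identifies the period data. We may assume that $0$ is a vertex of $\Sigma_1$. The image of the unit section passes through a smooth point of the central fibre, hence through an open orbit, and so it lifts to a section $t^vb(t)$. Translating $\Sigma_2$ by means of (U3), we may assume that the isomorphism is the identity of $\cG^*/\Gamma$. Then $\Sigma_1$ and $\Sigma_2$ are both contained in the tiling $\Sigma$ defined above, and so both are equal to it.
\end{proof}

\subsection{Other monodromy and multiple fibres}

We call a degeneration {\em log minimal} if $(X,(X_0)_\red)$ is log canonical and a positive multiple of $K_X+(X_0)_\red$ is trivial. By proposition \ref{forms}, every minimal degeneration with unipotent monodromy is log minimal, even if its fibre is multiple.

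\begin{cor}\label{lc}
Every log minimal degeneration $X$ is the quotient of some $X_\Sigma$ by a finite cyclic group which rotates the disk. If $X_0$ is reduced, then $X$ itself is isomorphic to some $X_\Sigma$.
\end{cor}

\begin{proof}
Let $X'$ be the normalized base change by $t=t'^d$. For sufficiently divisible $d$, the fibre $X'_0$ is reduced and $T^d$ is unipotent. The divisor $K_{X'}+X'_0$ is the pull back of $K_X+(X_0)_\red$, so $(X',X'_0)$ is log canonical \cite[proposition 5.20]{KM}. Since $X'_0$ is a principal divisor containing the singular locus, $K_{X'}$ is torsion and $X'$ is canonical. Thus $X'$ is admissible, and the first assertion follows from theorem \ref{S}.

If $X_0$ is reduced, then $X'=X\times_\Delta\Delta'$, and the deck transformation $\zeta$ over $t'\mapsto e(1/d)t'$ is the identity on $X'_0$. Let $\omega$, $P$ and $L=\ker(T^d-1)$ belong to $X'$. Then $\zeta^*\omega=A(t')\omega$ with $A(0)=1$, while $\zeta$ acts on $L$ as $T^{\pm1}$. Comparing periods gives $P_0T=P_0$ on $L$, and so $T=1$ on $L$ by (P1). Every eigenvector of $T$ lies in $L_\C$. Hence $T$ is unipotent. As above $X$ is minimal, so it is admissible.
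\end{proof}

\section{A uniqueness result}\label{s5}

We now use the classification to compare the central fibre with the limit of the periods.

\begin{dfn}
The {\em boundary point} of a period datum is the nilpotent orbit
\[
q=\bigl(\Lambda,\,N,\,\{\exp(cN)F:c\in\C\}\bigr),\qquad F=\ker P_0\subset\Lambda_\C .
\]
Its {\em corank} is $r=\operatorname{rank}N$. An isomorphism of boundary points is an isomorphism of lattices which respects $N$ and the orbit of $F$. A degeneration is {\em associated to} $q$ if it is admissible and its boundary point is isomorphic to $q$.
\end{dfn}

Here $F$ is the limit Hodge filtration on $H_1$. For polarized families, nilpotent orbits give the Hodge theoretic description of the boundary of a toroidal compactification \cite{CCK}. A disk which meets the boundary divisor transversely yields a $q$ which depends only on the point of intersection. We check this for the situation of \cite{HS} in the proof of corollary \ref{HS}. Note that $q$ records neither a polarization nor a level structure.

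The group $G$, the map $\rho$ and the notion of a tiling depend only on $q$. The central fibres of the $U_\sigma$, their gluing and the action of $\Gamma$ on them involve only $N$ and $P_0$. Replacing the coordinate $t$ by $e(c)t$ does not change $X_\Sigma$, and replaces $P_0$ by $P_0\exp(-cN)$. Hence the central fibre of $X_\Sigma$ depends only on $q$ and $\Sigma$. We denote it by $X_0(q,\Sigma)$. By (U3) it is unchanged if $\Sigma$ is translated by an element of $L$.

The identifications $O_\sigma=G/\T_\sigma$, given by $w\mapsto(w,o)$, have the following two properties. For an edge $[v,v']$ and $w\in O_v=G$,
\begin{equation}\label{lim}
\lim_{a\to0}a^{v'-v}w=w\bmod\T_{[v,v']}\ \in\ O_{[v,v']} .
\end{equation}
The map $\gamma:O_\sigma\to O_{\sigma+N\gamma}$ is multiplication by $\kappa(\gamma)=[P_0\gamma]\in G$. In the polarized case $\kappa:\Gamma\to G$ is the 1-motive of the limit mixed Hodge structure \cite[\S10]{De}.

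\begin{lem}\label{tor}
Let $\Sigma$ and $\Sigma'$ be unimodular tilings for boundary points $q$ and $q'$. If $r=1$, assume that $\Sigma$ is flat. If $X_0(q,\Sigma)\cong X_0(q',\Sigma')$, then there is an isomorphism $q\to q'$ which takes $\Sigma$ to a translate of $\Sigma'$.
\end{lem}

\begin{proof}
Write $X_0=X_0(q,\Sigma)$, and let $\tilde X_0=\bigcup D_v$ be the central fibre of $\tilde X_\Sigma$. It has simple normal crossings, and its dual complex $|\Sigma|\cong\R^r$ is simply connected. So $\pi_1(\tilde X_0)$ is the normal subgroup of $\pi_1(X_0)$ generated by the fundamental groups of the components of the normalization. This description is intrinsic. Hence the given isomorphism lifts to $\psi:\tilde X_0\to\tilde X_0'$. The lift induces an isomorphism $\Gamma\to\Gamma'$ and an equivariant simplicial isomorphism $\Sigma\to\Sigma'$, which we write as $v\mapsto\bar v$.

The logarithmic tangent bundle of the compact manifold $D_v$, with boundary $D_v\setminus O_v$, is trivialized by $V$. So $V$ is the space of all vector fields tangent to the boundary. It follows that $\psi|_{D_v}$ is equivariant for an isomorphism $A_v:G\to G'$. On $O_v=G$ it has the form
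\[
\psi(w)=A_v(w)\,c_v,\qquad c_v\in G'.
\]
For an edge $[v,v']$, a small loop in $D_v$ around $D_v\cap D_{v'}$ has class $v'-v$ in $\pi_1(G)=L$. Therefore $A_v$ sends $v'-v$ to $\bar v'-\bar v$.

Let $v,v'$ be vertices of an $r$-simplex $\sigma$. By what we have just seen, $A_v$ and $A_{v'}$ agree on $\T_\sigma$. They also agree modulo $\T'_{\bar\sigma}$, since $\psi|_{O_\sigma}$ is equivariant for both. Their quotient is thus a holomorphic homomorphism from the compact torus $G/\T_\sigma$ to $\T'_{\bar\sigma}\cong(\C^*)^r$, and is trivial. So $A_v=A$ is independent of $v$, and $\bar v=Av+v_0$ for a fixed $v_0\in L'$. By equivariance $A$ carries $N$ to $N'$. After translating $\Sigma'$ we may therefore identify $G$, $L$, $\Gamma$, $N:\Gamma\to L$ and $\Sigma$ with their primed versions. Then $\psi(w)=wc_v$ on $O_v$.

By (\ref{lim}), for every edge there is a unique $a_{vv'}=a_{v'v}\in\C^*$ with
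\[
c_{v'}/c_v=a_{vv'}^{\,v'-v}.
\]
The three numbers belonging to a triangle are equal, because two of its edge vectors are a basis of its lattice. If $r\ge2$, any two edges are joined by a chain of triangles, so all $a_{vv'}$ equal one number $a$. Hence
\[
c_{v+N\gamma}/c_v=a^{N\gamma}\qquad(\gamma\in\Gamma).
\]
The equivariance of $\psi$ says that the left hand side is $\kappa'(\gamma)/\kappa(\gamma)$. If $r=1$, this quotient lies in $\T_W\cong\C^*$ by flatness, and again it equals $a^{N\gamma}$ for a suitable $a$. If $r=0$, then $\Gamma=0$.

Write $a=e(c)$ and replace $P_0$ by $P_0\exp(cN)$. This does not change $q$, and now $\kappa=\kappa'$. The map $\lambda\mapsto(\lambda\bmod L,\,P_0\lambda)$ identifies $\Lambda$ with
\[
\{(\gamma,z)\in\Gamma\times V:\kappa(\gamma)=[z]\},
\]
and the same holds for $\Lambda'$. The resulting isomorphism $\Lambda\to\Lambda'$ is the identity on $L$ and $\Gamma$ and carries $P_0$ to $P_0'$. So it respects $N$, $F$ and the tilings.
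\end{proof}

In corank 1 we need some notation. Choose generators $\gamma$ of $\Gamma$ and $\varepsilon$ of $W$ with $N\gamma=n\varepsilon$ and $n>0$. Let $C=G/\T_W$, a compact torus of dimension $g-1$, and let $s\in C$ be the image of $\kappa(\gamma)$. Through $a\mapsto a^\varepsilon$ the group $G$ is an extension of $C$ by $\C^*$. So it is the complement of the zero section in a line bundle $\cL\in\operatorname{Pic}^0(C)$.

\begin{thm}\label{T}
Let $q$ be a boundary point, of any dimension $g$ and any corank $r$.
\begin{enumerate}
\item The central fibres of the degenerations associated to $q$ are exactly the spaces $X_0(q,\Sigma)$, where $\Sigma$ is a tiling. The total space is smooth if and only if its tiling is unimodular. The components of the fibre are in class $\cC$ if and only if the tiling is flat.
\item Consider degenerations with smooth total space, and in corank 1 assume that the components are in class $\cC$. Then $X_0(q,\Sigma)\cong X_0(q',\Sigma')$ if and only if some isomorphism $q\to q'$ takes $\Sigma$ to a translate of $\Sigma'$.
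\item Let $r=1$. Then all degenerations associated to $q$ with smooth total space and components in class $\cC$ have the same central fibre. It is a cycle of $n$ copies of $\PR(\cO_C\oplus\cL)$, glued with the shift $s$.
\end{enumerate}
\end{thm}

\begin{proof}
The first part follows from theorem \ref{S} and propositions \ref{constr} and \ref{flat}. The second follows from lemma \ref{tor} and the discussion before it.

Let $r=1$. Up to translation, the only flat unimodular tiling consists of the intervals $[j\varepsilon,(j+1)\varepsilon]$ and their vertices. Put $Y_j=D_{-j\varepsilon}$ and $C_j=Y_j\cap Y_{j+1}$. By (\ref{lim}), $Y_j$ arises from $G$ by adding the zero section $C_{j-1}$ of $\cL$ and a section $C_j$ at infinity, and consecutive components are glued by the identity of $C$. The generator $\gamma$ maps $Y_{j+n}$ to $Y_j$, and maps $C_n$ to $C_0$ by $x\mapsto x+s$. So the quotient is the chain $Y_1\cup\dots\cup Y_n$ with its ends glued by the shift $s$.
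\end{proof}

The conventions for $\cL$ and $s$ in this proof are those of \cite{HS}. We return to the situation of that paper. The universal $(1,p)$-polarized abelian surface has the period matrix
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\begin{pmatrix}\tau_1&\tau_2&1&0\\ \tau_2&\tau_3&0&p\end{pmatrix}.
\]
The central boundary is given by $e(\tau_1)=0$ and has coordinates $(\tau_2,\tau_3)$. The peripheral boundary is given by $e(\tau_3/p^2)=0$ and has coordinates $(\tau_1,\tau_2)$. We denote the origin of $C$ by $O$.

\begin{cor}\label{HS}
Let $X$ be an admissible degeneration with smooth total space and components in class $\cC$. Suppose that $X^*$ is the pull back of the universal family along a disk which meets one of these boundaries transversely. Then $X_0$ is a cycle of $n$ copies of $\PR(\cO_C\oplus\cL)$ with shift $s=[\tau_2]$, where:
\begin{enumerate}
\item at a central point $(\tau_2,\tau_3)$ we have $n=1$, $C=\C/(\Z\tau_3+\Z p)$ and $\cL=\cO_C([p\tau_2]-O)$;
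\item at a peripheral point $(\tau_1,\tau_2)$ we have $n=p$, $C=\C/(\Z\tau_1+\Z)$ and $\cL=\cO_C([\tau_2/p]-O)$.
\end{enumerate}
\end{cor}

\begin{proof}
By transversality we can take $t=e(\tau_1)$, resp.\ $t=e(\tau_3/p^2)$, as coordinate on the disk. The other two entries are holomorphic in $t$. So $N$ is fixed and $P_0$ depends only on their values at $0$.

On a curve $\C/(\Z\tau'+\Z)$ with odd theta function $\vartheta$, the quotient $\vartheta(z-b)/\vartheta(z)$ has multipliers $e(b)$ along $\tau'$ and $1$ along $1$. The line bundle with these multipliers is therefore $\cO([b]-O)$.

In the peripheral case $N\lambda_2=p\lambda_4$. So $\gamma=\lambda_2$, $\varepsilon=\lambda_4$ and $n=p$. The base coordinate on $G$ is $z_1$, which gives $C$ and $s$. The fibre coordinate $e(z_2/p)$ has multipliers $e(\tau_2/p)$ along $\tau_1$ and $1$ along $1$. This gives $\cL$.

In the central case $N\lambda_1=\lambda_3$, so $n=1$. The base coordinate is $z_2$. The fibre coordinate $e(z_1)$ has multipliers $e(\tau_2)$ along $\tau_3$ and $1$ along $p$. We apply the formula above with $z=z_2/p$.
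\end{proof}

\begin{rem}
Part 2 confirms the expectation of \cite[remark 28]{HS}. Part 1 agrees with \cite[proposition 6]{HS}; the factor $p$ is missing from the formula as printed in \cite[theorem 26]{HS}.
\end{rem}

\begin{rem}
The condition on the components in part 3 of theorem \ref{T} cannot be dropped, even when $X^*$ is polarized. Take a central point with $\im\tau_2/\im\tau_3$ irrational. The function $\im z_1-(\im\tau_2/\im\tau_3)\im z_2$ identifies $E$ with $\R$, and $\rho(\lambda_3)=1$, $\rho(\lambda_4)=-p\im\tau_2/\im\tau_3$. So $\rho(L)$ is dense. For any $k$ we can choose $v_0=0,v_1,\dots,v_k=\lambda_3$ in $L$ with $\rho(v_j)$ strictly increasing. Join these points by segments, extend periodically, and subdivide at all lattice points. This is a unimodular tiling. It gives a smooth total space with trivial canonical bundle and the same $X^*$, whose fibre is a normal crossing cycle with at least $k$ components. The components at the corners of the broken line are quotients of $\C^2\setminus\{0\}$, that is, Hopf surfaces.
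\end{rem}

\begin{rem}
In corank $r\ge2$ the tiling is needed. The standard triangulation of $W_\R$ has infinitely many images under $\operatorname{GL}(W)$, and distinct images are not translates. By theorem \ref{T} they give infinitely many central fibres whenever the automorphisms of $q$ act on $W$ through a finite group.

Uniqueness also fails among projective degenerations, as a variant of an example in \cite{Ko} shows. The fibre product of two copies of the elliptic fibration $\C^*/t^{4\Z}$, with fibre $I_4$, belongs to the tiling of $\R^2$ by unit squares with $N\Lambda=4\Z^2$. Let $(a_j)$ be a 4-periodic sequence of integers with $a_j\ne a_{j+1}$. Cut each square along the diagonal which makes the piecewise linear function with values $a_ja_k$ at $(j,k)$ convex on that square. This gives a small resolution on which the function defines a relatively ample divisor. For the sequence $(0,1,0,1)$ every vertex lies on 4 or 8 edges. For $(0,1,2,1)$ some vertices lie on 6 edges. So the two central fibres are not isomorphic.
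\end{rem}

\begin{rem}
If $r=1$, the tiling is flat and the total space is singular, then the fibre is a cycle with the same $C$, $\cL$ and $s$ but fewer than $n$ components. It no longer determines $N$, so smoothness is needed in parts 2 and 3 of theorem \ref{T}. For non-unipotent monodromy, corollary \ref{lc} describes the log minimal degenerations. We make no assertion about minimal degenerations which are not log minimal, such as those with a cuspidal fibre; for some of these see \cite{Ki}.
\end{rem}

\end{document}
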